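\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[Number variance of polynomial sequences in long intervals]{The number variance of dilated polynomial sequences in long intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a polynomial of degree $d\ge 3$ with integer coefficients. Aistleitner and Yesha proved that, for almost all $\alpha$, the first $N$ terms of $(\alpha p(n))_{n=1}^\infty$ modulo 1 have Poissonian number variance at all interval lengths $S\le(\log N)^{-c}$, provided that $c>3$. They raised the possibility that every $c>0$ is admissible. We show that every $c>1$ is admissible for all $d\ge3$, and that every $c>1/k$ is admissible when $d\ge 32k^216^k$. Thus any prescribed $c>0$ is admissible for all polynomials of sufficiently large degree. The proof combines a chaining argument with bounds for high moments, which come from the determinant method.
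\end{abstract}

\maketitle

\section{Introduction}

Let $p\in\Z[x]$ have degree $d$, and let $\alpha\in[0,1]$. For $0\le S\le 1$, denote by $S_N(S,y)$ the number of $n\in\{1,\dots,N\}$ for which $\alpha p(n)$ lies in $[y-S/2,y+S/2)$ modulo 1. The \emph{number variance} is
\[
V=V(N,S,\alpha)=\int_0^1\big(S_N(S,y)-NS\big)^2\,dy .
\]
For independent uniformly distributed points the corresponding quantity has mean $NS(1-S)$. Accordingly, $V$ is called \emph{Poissonian} in a given range of $S$ if
\begin{equation}\label{eq:poisson}
V=NS+o(NS)\qquad\text{as }N\to\infty,
\end{equation}
uniformly in that range. We are interested in how long the intervals may be when $\alpha$ is generic.

After work of Li and Yesha \cite{ly} on lengths $S=N^{-\beta}$, Aistleitner and Yesha \cite[Theorem 1.1]{ay} established \eqref{eq:poisson} for almost all $\alpha$ in the range $0\le S\le(\log N)^{-c}$. They need $c>32$ if $d=2$, and $c>3$ if $d\ge3$. They suggested that for $d\ge3$ an arbitrarily small $c>0$ might be admissible, and pointed out that second moment methods cannot prove this. For independent random points, Aistleitner, H\"ormann and Manskova \cite{ahm} have since shown that the exact range is $S=o(1/\log\log N)$.

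Our main result lowers the exponent in every degree $d\ge3$, and shows that it can be taken to tend to zero with growing degree.

\begin{thm}\label{thm:main}
Let $p\in\Z[x]$ have degree $d\ge3$. Let $k=1$, or let $k\ge2$ be an integer such that
\[
d\ge 32\,k^2\,16^k .
\]
Let $c>1/k$. Then for almost all $\alpha\in[0,1]$ the asymptotic formula \eqref{eq:poisson} holds uniformly for $0\le S\le(\log N)^{-c}$.
\end{thm}

So $c=1+\ve$ is admissible for all $d\ge3$, and $c=1/2+\ve$ is admissible for $d\ge2^{15}$. As $d\to\infty$ we may take
\[
c=\frac{4\log 2+o(1)}{\log d},
\]
with no condition on the coefficients of $p$.

Such long intervals are impossible for the squares. Indeed, formula \eqref{eq:parseval} below shows that if $c$ is admissible, then
\begin{equation}\label{eq:weyl}
\sum_{n\le N}e^{2\pi i\alpha p(n)}\ll N^{1/2}(\log N)^{c/2}\qquad\text{for almost all }\alpha .
\end{equation}
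For $p(n)=n^2$ and $c\le1/2$ this is false, by a theorem of Fiedler, Jurkat and K\"orner \cite{fjk}. We do not consider quadratic polynomials further.

Theorem \ref{thm:main} does not settle whether every $c>0$ is admissible for a \emph{fixed} polynomial of degree $d\ge3$. That would imply \eqref{eq:weyl} for every $c>0$, which to our knowledge is open for every such polynomial. Moment bounds of the kind proved here cannot give it, since for $k>d/2$ they fail because of the contribution of $\alpha$ near $0$. If a sparse set of $N$ is discarded, however, then much longer intervals are allowed in every degree $d\ge3$.

\begin{prop}\label{prop:density}
Let $p,k,c$ be as in Theorem \ref{thm:main}. For almost all $\alpha$ there is a set $\mathcal N\subset\mathbb N$ of logarithmic density one such that \eqref{eq:poisson} holds uniformly for $0\le S\le(\log\log N)^{-c}$, as $N\to\infty$ in $\mathcal N$.
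\end{prop}

The proof of Theorem \ref{thm:main} has two parts. First, $\sqrt V$ is a norm, so its variation with $N$ can be controlled by chaining. This avoids the factor $(\log N)^2$ which the Rademacher--Menshov inequality costs in \cite{ay}, and gives $c>1$. To get below $1$ we bound the $2k$-th moment of the fluctuations. This requires square-root cancellation, with a power saving apart from the obvious solutions, for the equation
\begin{equation}\label{eq:dioph}
a_1p(x_1)+\dots+a_{2s}p(x_{2s})=0,\qquad s=2k .
\end{equation}
For $p(x)=x^d$ and $d\ge(2s)^{4s}$ such a result is due to Salberger and Wooley \cite{sw}. Lutsko, Rome and Technau \cite{lrt} refined it in order to study the higher correlations of $(\alpha n^d)_{n=1}^\infty$, and theirs is the closest earlier use of the determinant method in this area. Here we treat \eqref{eq:dioph} for arbitrary $p$ of degree $d\ge8s^24^s$.

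The paper is organized as follows. Section \ref{sec:prep} reduces the problem to moment estimates. Section \ref{sec:second} deals with the second moment and proves Theorem \ref{thm:main} for $k=1$. Section \ref{sec:points} develops the form of the determinant method that we need. In Section \ref{sec:higher} we apply it to \eqref{eq:dioph} and prove Theorem \ref{thm:main} for $k\ge2$. Proposition \ref{prop:density} is proved in Section \ref{sec:density}.

\section{Preparations}\label{sec:prep}

We write $[N]=\{1,\dots,N\}$ and $e(x)=e^{2\pi ix}$, and $\E$ denotes integration over $\alpha\in[0,1]$. The letter $\ell$ always denotes a prime. Implied constants may depend on $p$, $k$ and the small parameters $\gamma,\delta,\ve$, unless we say otherwise.

The quantity $\sqrt V$ is the $L^2$ norm of a sum of $N$ functions of $y$, each of norm at most $\sqrt S$. Deleting $n_0$ terms of the sequence therefore changes $\sqrt V$ by at most $n_0\sqrt S$. Replacing $p(x)$ by $\pm p(x+n_0)$, we may and do assume that \emph{all coefficients of $p$ are non-negative}.

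For an interval $I$ of positive integers and $J\in\mathbb N$, put
\[
W_I(\beta)=\sum_{n\in I}e(\beta p(n))
\]
and
\begin{equation}\label{eq:F}
F(I,J)=\sum_{j=1}^J\big(|W_I(j\alpha)|^2-|I|\big)=\sum_{j=1}^J\sum_{\substack{x,y\in I\\x\ne y}}e\big(\alpha j(p(x)-p(y))\big).
\end{equation}
By Parseval's identity,
\begin{equation}\label{eq:parseval}
V(N,S,\alpha)=2S^2\sum_{j\ge1}w(jS)\,|W_{[N]}(j\alpha)|^2,\qquad w(x)=\Big(\frac{\sin\pi x}{\pi x}\Big)^2 .
\end{equation}
Fix $0<\gamma\le1/2$, and let $\mathcal J=\{\lceil(1+\gamma)^i\rceil:\ i\ge0\}$.

\begin{lem}\label{lem:FtoV}
Let $J_0\ge1$, and suppose that $|F([N],J)|\le2\gamma JN$ for all $J\in\mathcal J$ with $J\ge J_0$. Then for $0\le S\le\gamma/J_0$ we have
\[
V(N,S,\alpha)=NS\big(1+O(\gamma\log(1/\gamma))\big),
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
We may assume $S>0$. The function $A(x)=\sum_{j\le x}|W_{[N]}(j\alpha)|^2$ is non-decreasing. Comparing $x$ with the neighboring elements of $\mathcal J$, we get $A(x)=Nx+O(N(\gamma x+J_0))$ for all $x\ge0$. Hence
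\[
A(x/S)=\frac NS\big(x+O(\gamma(x+1))\big).
\]
We have $w(x),w'(x)\ll(1+x)^{-2}$. By dyadic decomposition, the terms with $jS>1/\gamma$ contribute $O(\gamma N/S)$ to the sum in \eqref{eq:parseval}. By partial summation, the other terms contribute
\[
\frac NS\Big(\int_0^{1/\gamma}w(x)\,dx+O(\gamma\log(1/\gamma))\Big).
\]
The integral equals $1/2+O(\gamma)$, and the lemma follows.
\end{proof}

By an \emph{$h$-family in $[N]$} we mean a family of disjoint intervals in $[N]$, each with $h$ elements. The next lemma is a maximal inequality with no logarithmic loss.

\begin{lem}\label{lem:chain}
Let $N$ be a power of $2$, let $k,J\in\mathbb N$, and let $B,\delta>0$. Suppose that
\[
\sum_{I\in\mathcal I}\E\,F(I,J)^{2k}\le B\,(h/N)^\delta(JN)^{2k}
\]
for every $h\in[N]$ and every $h$-family $\mathcal I$ in $[N]$. Then
\[
\meas\Big\{\alpha:\ \max_{M\le N}|F([M],J)|>\gamma JN\Big\}\ll B .
\]
\end{lem}

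\begin{proof}
Choose $i_0=i_0(\gamma)$ such that $\sigma:=\sum_{i>i_0}(2^{-i}+i^{-4})^{1/2}\le\gamma/10$. If $N\le2^{i_0}$, the claim follows at once from Markov's inequality. Otherwise, for $2^i\le N$ let $\mathcal I_i$ be the partition of $[N]$ into $2^i$ intervals of equal length. By Markov's inequality, outside a set of measure at most
\[
2^{i_0}(2/\gamma)^{2k}B+\sum_{i>i_0}i^{8k}2^{-\delta i}B\ll B
\]
both of the following hold:
\begin{enumerate}
\item[(a)] $|F([M_0],J)|\le\gamma JN/2$ for every multiple $M_0\le N$ of $2^{-i_0}N$;
\item[(b)] $|F(I,J)|\le i^{-4}JN$ for every $i>i_0$ and every $I\in\mathcal I_i$.
\end{enumerate}
Put
\[
\|W_I\|=\Big(\frac1J\sum_{j\le J}|W_I(j\alpha)|^2\Big)^{1/2}=\big(|I|+F(I,J)/J\big)^{1/2}.
\]
Given $M\le N$, let $M_0\ge0$ be the largest multiple of $2^{-i_0}N$ not exceeding $M$. Then $[M]\setminus[M_0]$ is a disjoint union of intervals, at most one from each $\mathcal I_i$ with $i>i_0$. By (b) and the triangle inequality, $\|W_{[M]}\|$ and $\|W_{[M_0]}\|$ differ by at most $\sigma\sqrt N$. By (a) we have $\|W_{[M_0]}\|\le\sqrt{3N/2}$, so their squares differ by at most $3\sigma N$. Also $M-M_0\le 2^{-i_0}N\le\sigma N$. Thus $|F([M],J)|\le(\gamma/2+4\sigma)JN\le\gamma JN$.
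\end{proof}

Our exceptional sets will be
\[
\mathcal A_m(J_0)=\bigcup_{J\in\mathcal J,\ J\ge J_0}\Big\{\alpha\in[0,1]:\ \max_{M\le2^m}|F([M],J)|>\gamma J2^m\Big\}.
\]
If $\alpha\notin\mathcal A_m(J_0)$, then Lemma \ref{lem:FtoV} gives
\begin{equation}\label{eq:good}
V=NS\big(1+O(\gamma\log(1/\gamma))\big)\qquad\text{for }2^{m-1}<N\le2^m,\quad 0\le S\le\gamma/J_0,
\end{equation}
again with an absolute implied constant.

\section{The second moment: degree 3 and higher}\label{sec:second}

We use the same arithmetic input as \cite[Section 5]{ay}. It is due to Wooley \cite{wooley} for $d=3$, to Browning \cite{browning} for $d=4$, and to Browning and Heath-Brown \cite{bhb} for $d\ge5$.

\begin{lem}\label{lem:four}
If $d\ge3$, there is $\delta_0>0$ such that $p(x_1)+p(x_2)=p(x_3)+p(x_4)$ has $O(N^{2-\delta_0})$ solutions in $[N]^4$ with $\{x_1,x_2\}\ne\{x_3,x_4\}$.
\end{lem}

\begin{lem}\label{lem:second}
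Let $d\ge3$. There is $\delta>0$ such that for all $\ve>0$, all $J\in\mathbb N$ and every $h$-family $\mathcal I$ in $[N]$,
\[
\sum_{I\in\mathcal I}\E\,F(I,J)^2\ll J^{-1+\ve}\,(h/N)^\delta(JN)^2 .
\]
\end{lem}

\begin{proof}
For $u\ge1$, let $r_I(u)$ be the number of $(x,y)\in I^2$ with $p(x)-p(y)=u$. Let $\tau(u)$ be the number of divisors of $u$, and let $\tau_J(u)$ count those not exceeding $J$. Note that $\tau_J(ju)\le\tau(j)\tau_J(u)$. By \eqref{eq:F}, orthogonality and the Cauchy--Schwarz inequality,
\begin{align*}
\E\,F(I,J)^2=2\sum_{v\ge1}\Big(\sum_{j\le J,\ j\mid v}r_I(v/j)\Big)^2
&\le2\sum_{u\ge1}r_I(u)^2\sum_{j\le J}\tau_J(ju)\\
&\ll J^{1+\ve}\sum_{u\ge1}r_I(u)^2\tau_J(u).
\end{align*}
We write $r_I^2=r_I(r_I-1)+r_I$. Only $u\ll N^d$ occur, so Lemma \ref{lem:four} and the divisor bound give
\[
\sum_{I\in\mathcal I}\sum_{u\ge1}r_I(u)(r_I(u)-1)\tau_J(u)\ll N^{2-\delta_0/2}.
\]

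It remains to estimate $\Sigma=\sum_{I\in\mathcal I}\sum_{u\ge1}r_I(u)\tau_J(u)$. The divisor bound gives $\Sigma\ll N^{7/4}$ if $h\le\sqrt N$, and $\Sigma\ll hNJ^\ve$ if $J>\sqrt N$. In the remaining case $J<h$, and then
\[
\Sigma\le4hN\sum_{q\le J}\rho(q),
\]
where $\rho(q)$ is the proportion of pairs $(x,y)$ modulo $q$ with $p(x)\equiv p(y)\pmod q$. The function $\rho$ is multiplicative, and $\rho(\ell^i)\le\rho(\ell)\le C/\ell$ with $C=C(p)$. Therefore
\[
\sum_{q\le J}\rho(q)\le J^\ve\sum_{q\ge1}\frac{\rho(q)}{q^\ve}\le J^\ve\prod_\ell\Big(1+\frac{C}{\ell(\ell^\ve-1)}\Big)\ll J^\ve .
\]
After renaming $\ve$, this proves the lemma with $\delta=\min\{\delta_0/2,1/4\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in the case $k=1$]
We combine Lemmas \ref{lem:chain} and \ref{lem:second} and sum over the geometrically growing set $\mathcal J$. For $0<\ve<1$ this gives
\begin{equation}\label{eq:tail1}
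\meas\mathcal A_m(J_0)\ll J_0^{-1+\ve}.
\end{equation}
Choose $c'$ with $1<c'<c$. Then $\sum_m\meas\mathcal A_m(m^{c'})<\infty$, so almost every $\alpha$ lies in only finitely many of the sets $\mathcal A_m(m^{c'})$. If $m$ is large and $2^{m-1}<N\le2^m$, then $(\log N)^{-c}\le\gamma m^{-c'}$. Hence, for almost all $\alpha$, the estimate \eqref{eq:good} holds for all large $N$ and all $S\le(\log N)^{-c}$. Letting $\gamma$ run through $1/2,1/3,\dots$ completes the proof.
\end{proof}

\section{Integer points on varieties}\label{sec:points}

In this section we cover the integer points of a variety by few subvarieties of small degree (Lemma \ref{lem:cover}). The argument is a version of Salberger's global form \cite{salberger} of Heath-Brown's determinant method \cite{hb}. We have to apply it to varieties whose degree is a power of $N$; for hypersurfaces, bounds with good dependence on the degree are due to Binyamini, Cluckers and Kato \cite{bck}. Our use of Hilbert functions in higher codimension is in the spirit of Basu and Sombra \cite{bs} and of Walsh \cite{walsh}.

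A \emph{variety} is a Zariski closed subset of $\C^n$, where $n\ge2$. Its degree is the sum of the degrees of its irreducible components. We use B\'ezout's inequality and two standard facts: a variety of dimension $r$ and degree $\Delta$ is the zero set of polynomials of degree at most $\Delta$, and it contains at most $\Delta N^r$ points of $[N]^n$.

Let $H_Y(M)$ be the dimension of the space of restrictions to $Y$ of polynomials of degree at most $M$. For $L\in\mathbb N$, we say that $Y$ is \emph{partially defined in degree $L$} if it is a union of irreducible components of the common zero set of some polynomials of degree at most $L$. In the next lemma the upper bound is due to Chardin \cite{chardin}, and the lower bound to Chardin and Philippon \cite[Corollaire 3]{cp}.

\begin{lem}\label{lem:hilbert}
Let $Y\subset\C^n$ have pure dimension $r$ and degree $\Delta$. Then $H_Y(M)\le\Delta\binom{M+r}{r}$ for all $M\in\mathbb N$. If $Y$ is partially defined in degree $L$ and $M\ge nL$, then $H_Y(M)\ge\Delta\binom{M-nL+r}{r}$.
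\end{lem}

We first show that a variety with many integer points has small equations which define it generically as a smooth variety.

\begin{lem}\label{lem:equations}
There is $C=C(n)\in\mathbb N$ with the following property. Let $N\ge2$, and let $Y\subset\C^n$ be irreducible, of dimension $r\in[n-1]$, and partially defined in degree $L$. Suppose that every polynomial of degree at most $CL$ which vanishes on $Y\cap[N]^n$ vanishes on $Y$. Then there are $g_1,\dots,g_{n-r}\in\Z[x_1,\dots,x_n]$, of degree at most $CL$ and with coefficients bounded by $N^{O_n(L)}$, which vanish on $Y$ and have linearly independent gradients at a general point of $Y$.
\end{lem}

\begin{proof}
Put $q=n-r$, $\Delta=\deg Y$, $M=CL$ and $\mu=\Delta\binom{M+r}{r}$. Consider the linear map $\Phi:f\mapsto(f,\nabla f)|_Y$ on polynomials of degree at most $M$. We claim that its rank is at least $(q+\frac12)\mu$ if $C$ is large.

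The rank is unchanged if we pass to general affine coordinates $(u,y)\in\C^r\times\C^q$. Then $Y\cap\{u=0\}$ consists of $\Delta$ points $P_1,\dots,P_\Delta$, near each of which $Y$ is a graph over $u$. These points avoid the other components of the zero set which partially defines $Y$, so $\{P_1,\dots,P_\Delta\}$ is partially defined in degree $L$. By Lemma \ref{lem:hilbert} there are polynomials $Q_i(y)$ of degree at most $nL$ with $Q_i(P_i)=1$ and $Q_i(P_j)=0$ for $j\ne i$.

No non-trivial linear combination of the $(q+1)\Delta$ polynomials
\[
Q_i^2,\quad y_1Q_i^2,\quad\dots,\quad y_qQ_i^2\qquad(1\le i\le\Delta)
\]
vanishes together with its $y$-gradient at all the $P_j$. By continuity the same is true on the fibers of $Y$ over all $u$ near $0$. So the products of these polynomials with the monomials in $u$ of degree at most $M-2nL-1$ have independent images under $\Phi$. Their number is $(q+1)\Delta\binom{M-2nL-1+r}{r}$, and the claim follows.

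We return to the original coordinates, and choose a set $\mathcal M$ of at least $(q+\frac12)\mu$ monomials with independent images under $\Phi$. Suppose that $g_1,\dots,g_i$ have been found, where $0\le i<q$. Suppose also that, after a permutation of the coordinates, the matrix $(\partial g_a/\partial x_b)_{a,b\le i}$ is upper triangular on $Y$, with no diagonal entry vanishing identically on $Y$. For $g$ in the span of $\mathcal M$, consider the conditions
\[
g=\frac{\partial g}{\partial x_1}=\dots=\frac{\partial g}{\partial x_i}=0\qquad\text{on }Y\cap[N]^n .
\]
They form a linear system of rank at most $(i+1)H_Y(M)\le q\mu$, with integer coefficients bounded by $MN^M$. Siegel's lemma gives a non-zero solution $g$ with integer coefficients bounded by $(|\mathcal M|MN^M)^{2q}=N^{O_n(L)}$. By hypothesis, the conditions then hold on all of $Y$. Since $\Phi g\ne0$, another partial derivative of $g$, say $\partial g/\partial x_{i+1}$, is not identically zero on $Y$. We put $g_{i+1}=g$ and continue.
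\end{proof}

\begin{lem}\label{lem:aux}
Let $D\ge6$ be an integer, and let $N$ be large in terms of $n$ and $D$. Let $Y\subset\C^n$ be irreducible, of dimension $r$ and degree $\Delta>D$, and partially defined in degree $L$. Put $\theta=(6/D)^{1/r}$. Then some polynomial of degree at most $LN^\theta$ vanishes on $Y\cap[N]^n$ but not on $Y$.
\end{lem}

\begin{proof}
Note that $1\le r\le n-1$. Suppose that the conclusion fails. Put $\mathcal P=Y\cap[N]^n$, and let $g=(g_1,\dots,g_{n-r})$ be given by Lemma \ref{lem:equations}. In this proof the implied constants and the $o(1)$ terms depend only on $n$ and $D$.

\emph{Step 1: a Wronskian.} Given linear forms $\lambda=(\lambda_1,\dots,\lambda_{r-1})$, $t$ and $z$, define a derivation $\partial$ by
\[
\partial f=\det(\nabla g_1,\dots,\nabla g_{n-r},\nabla\lambda_1,\dots,\nabla\lambda_{r-1},\nabla f).
\]
Let $\phi$ be the vector of the monomials $t^iz^j$ with $i+j\le D$. It has $T+1$ entries, where $T=D(D+3)/2$. Put
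\[
\mathcal W=\det(\phi,\partial\phi,\dots,\partial^T\phi).
\]
If the forms and $b\in\C^{r-1}$ are general, then by Bertini's theorem $Y\cap\{\lambda=b\}$ is an irreducible curve of degree $\Delta$, and $\partial$ is a non-zero vector field along it. Moreover, $(t,z)$ maps it birationally to a plane curve of degree $\Delta>D$. So the entries of $\phi$ are linearly independent on the curve, and $\mathcal W(x)\ne0$ for some $x\in Y$.

For this $x$, the value $\mathcal W(x)$ is a non-zero polynomial of degree $O(1)$ in the coefficients of $\lambda,t,z$. We can therefore choose these coefficients to be integers of size $O(1)$, keeping $\mathcal W\not\equiv0$ on $Y$. Then $\mathcal W$ has integer coefficients and degree $O(L)$, and
\begin{equation}\label{eq:Wsize}
|\mathcal W(a)|\le N^{O(L)}\qquad(a\in\mathcal P).
\end{equation}

\emph{Step 2: counting residue classes.} Let $\ell\ge L(\log N)^2$, and call $a\in\mathcal P$ \emph{good} for $\ell$ if $\ell\nmid\mathcal W(a)$. Using the auxiliary function of St\"ohr and Voloch \cite{sv}, we show that
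\begin{equation}\label{eq:classes}
\text{the good points occupy at most }2\Delta\ell^r/D\text{ classes modulo }\ell .
\end{equation}
We identify $\C$ with $\overline{\mathbb Q}_\ell$ by a field isomorphism. If $a$ is good, then $\partial\phi(a)\not\equiv0\pmod\ell$. So one of $\partial t(a)$ and $\partial z(a)$, say the former, is prime to $\ell$. This means that the Jacobian of $(g,\lambda,t)$ at $a$ is an $\ell$-adic unit. By the inverse function theorem there is $\xi\in\Z_\ell[[v_1,\dots,v_r]]^n$ with
\[
\xi(0)=a,\qquad g(\xi(v))=0,\qquad(\lambda,t)(\xi(v))=(\lambda,t)(a)+v,
\]
and every point of $\mathcal P$ congruent to $a$ equals $\xi(v)$ for some $v\in\ell\Z_\ell^r$. The equations $g=0$ define a smooth variety of dimension $r$ near $a$, which must agree there with $Y$. Hence every polynomial vanishing on $Y$ vanishes on $\xi$. Thus $\xi$ maps the open unit polydisc to smooth points of $Y$, at which $(\lambda,t)$ are local coordinates.

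Let $\phi^{[\ell]}$ be obtained by raising the entries of $\phi$ to the $\ell$-th power, and put
\[
\Psi=\det(\phi^{[\ell]},\phi,\partial\phi,\dots,\partial^{T-1}\phi).
\]
Then $\deg\Psi\le D\ell+O(L)\le(D+3)\ell$. Modulo $\ell$ we have $\partial\phi^{[\ell]}\equiv0$ and $\phi^{[\ell]}(a)\equiv\phi(a)$. Each application of $\partial$ raises by one the order of one of the last $T$ columns, and terms with two equal orders vanish. A term can be non-zero at $a$ only if the order $0$ no longer occurs. This happens for the first time after $T$ steps, and in exactly one way. Therefore
\[
\partial^i\Psi(a)\equiv0\quad(0\le i<T),\qquad\partial^T\Psi(a)\equiv\mathcal W(a)\not\equiv0\pmod\ell .
\]

Choose $b\in\{0,\dots,\ell-1\}^{r-1}$ with $b\equiv\lambda(a)\pmod\ell$. Along the branch $\tau\mapsto\xi(b-\lambda(a),\tau)$ of $Y\cap\{\lambda=b\}$, the derivation $\partial$ is $d/d\tau$ times a unit of $\Z_\ell[[\tau]]$. As $\ell>T$, the restriction of $\Psi$ to this branch is a power series whose reduction modulo $\ell$ has order exactly $T$. By the Weierstrass preparation theorem it has $T$ zeros in the open unit disc, counted with multiplicity.

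Thus every good residue class with $\lambda\equiv b$ contains isolated zeros of $\Psi$, of total multiplicity $T$, on the one-dimensional components of $Y\cap\{\lambda=b\}$. These components have total degree at most $\Delta$. By B\'ezout's theorem there are at most $\Delta(D+3)\ell/T=2\Delta\ell/D$ such classes. Summing over $b$ gives \eqref{eq:classes}.

\emph{Step 3: the determinant.} Let $M=\lfloor LN^\theta/2\rfloor$ and $\mu=H_Y(M)$. By Lemma \ref{lem:hilbert} we have $r!\,\mu\ge\Delta(M-nL)^r$. Suppose that $f$ has degree at most $M$ and vanishes at all $a\in\mathcal P$ with $\mathcal W(a)\ne0$. Then $f\mathcal W$ vanishes on $\mathcal P$, hence on $Y$, and so $f$ vanishes on $Y$. Consequently there are points $a_1,\dots,a_\mu\in\mathcal P$ with $\mathcal W(a_i)\ne0$, and monomials $f_1,\dots,f_\mu$ of degree at most $M$, such that the integer $\mathcal D=\det(f_j(a_i))$ is non-zero. Since $\mu\le N^n$,
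\begin{equation}\label{eq:upper}
\log|\mathcal D|\le\mu\log\mu+\mu M\log N=(1+o(1))\,\mu M\log N .
\end{equation}

Suppose that $\nu$ of the $a_i$ lie in one good class modulo $\ell$. Expand each $f_j\circ\xi$ as a power series and apply the Cauchy--Binet formula. This shows that the $\ell$-adic valuation of any $\nu\times\nu$ minor from these $\nu$ rows is at least the sum of the degrees of the first $\nu$ monomials in $r$ variables, ordered by degree. The $i$-th monomial has degree at least $(r!\,i)^{1/r}-r$, so the sum is at least
\[
\frac r{r+1}(r!)^{1/r}\nu^{1+1/r}-r\nu .
\]
Let $\beta_\ell$ be the proportion of the $a_i$ which are not good for $\ell$. Laplace expansion, \eqref{eq:classes} and convexity give
\begin{align*}
\operatorname{ord}_\ell\mathcal D&\ge\frac r{r+1}(r!)^{1/r}\big((1-\beta_\ell)\mu\big)^{1+1/r}\Big(\frac{D}{2\Delta\ell^r}\Big)^{1/r}-r\mu\\
&\ge\frac r{r+1}\Big(\frac D2\Big)^{1/r}\frac{\mu(M-nL)}{\ell}\,(1-2\beta_\ell)-r\mu .
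\end{align*}
We multiply by $\log\ell$ and sum over $L(\log N)^2\le\ell\le M$. By the estimates of Mertens and Chebyshev, and by \eqref{eq:Wsize}, we have
\[
\sum_\ell\frac{\log\ell}{\ell}=(\theta+o(1))\log N,\qquad\sum_\ell\log\ell\ll M,
\]
\[
\sum_\ell\frac{\beta_\ell\log\ell}{\ell}\le\frac{\max_i\log|\mathcal W(a_i)|}{L(\log N)^2}=o(1).
\]
Since $(D/2)^{1/r}\theta=3^{1/r}$, it follows that
\[
\log|\mathcal D|\ge\Big(\frac r{r+1}\,3^{1/r}+o(1)\Big)\mu M\log N .
\]
This contradicts \eqref{eq:upper}, because $(1+1/r)^r<3$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $D\ge6$ be an integer, and let $\eta>(6/D)^{1/(n-1)}$. Let $Z\subset\C^n$ be a variety of dimension at most $r_0\le n-1$ and degree at most $\Delta_0$. Then $Z\cap[N]^n$ can be covered by irreducible subvarieties of $Z$ of degree at most $D$, of which $O(N^{\eta(r_0-r)})$ have dimension $r$, for each $r$. The implied constant depends only on $n,D,\eta,\Delta_0$.
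\end{lem}

\begin{proof}
We may assume that $N$ is large. Put $\theta=(6/D)^{1/(n-1)}$ and $\ve=(\eta-\theta)/n$, and let $M_i=N^{\theta+(n-i)\ve}$ for $1\le i\le n$. Give an irreducible variety $Y$ the \emph{weight}
\[
(\deg Y)\,M_1M_2\cdots M_{\dim Y}.
\]
Among the finite coverings of $Z\cap[N]^n$ by irreducible subvarieties of $Z$, choose one of least total weight. This is possible because the total weights form a discrete set. The least weight is at most $\Delta_0M_1\cdots M_{r_0}$, so the covering has at most $\Delta_0N^{\eta(r_0-r)}$ members of dimension $r$. It remains to show that all members have degree at most $D$.

Suppose that a member $Y$ has degree greater than $D$, and let $r\in[n-1]$ be its dimension. By minimality and B\'ezout's inequality,
\begin{equation}\label{eq:dense}
\text{every polynomial of degree}<M_r\text{ vanishing on }Y\cap[N]^n\text{ vanishes on }Y.
\end{equation}

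We next show that $Y$ is partially defined in degree $O(M_{r+1})$. Let $K=\Delta_0+(3n)^n$ and $L_i=(2n)^i\lceil KM_{r+1}\rceil$ for $0\le i\le n$. Let $Z_i$ be the common zero set of all polynomials of degree at most $L_i$ that vanish on $Y$. Then $Y\subset Z_n\subset\dots\subset Z_0\subset Z$. Choose successively irreducible components $Y_i$ of $Z_i$ with $Y\subset Y_n\subset\dots\subset Y_0$. For dimension reasons $Y_i=Y_{i+1}$ for some $i$. Call this variety $Y'$, and its dimension $r'$.

The variety $Y'$ is partially defined in degree $L_i$. Since $Y\subset Y'\subset Z_{i+1}$, Lemma \ref{lem:hilbert} gives
\[
(\deg Y')\,L_i^{r'}\le H_{Y'}(L_{i+1})=H_Y(L_{i+1})\le(3n)^n(\deg Y)\,L_i^r .
\]
If $r'>r$, the ratio of the weights of $Y'$ and $Y$ is thus at most $(3n)^n(M_{r+1}/L_i)^{r'-r}<1$, contrary to minimality. Hence $Y'=Y$, as required.

Finally, choose an integer $D'\ge6$ with $(6/D')^{1/(n-1)}\le\ve/2$. If $\deg Y>D'$, then Lemma \ref{lem:aux} with $D'$ in place of $D$ gives a polynomial of degree $O(M_{r+1}N^{\ve/2})$ vanishing on $Y\cap[N]^n$ but not on $Y$. If $D<\deg Y\le D'$, then Lemma \ref{lem:aux} with $L=D'$ gives one of degree at most $D'N^\theta$. In both cases the degree is less than $M_r$, which contradicts \eqref{eq:dense}.
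\end{proof}

\section{Higher moments: large degree}\label{sec:higher}

Throughout this section $k\ge2$ and
\[
s=2k,\qquad n=2s,\qquad D=2^{n+2},\qquad d\ge32k^216^k=n^2D/2 .
\]
The coefficients $a_1,\dots,a_n$ are non-zero integers. We begin by describing the subvarieties of small degree of a diagonal hypersurface. The proof is the Wronskian argument of Brownawell and Masser \cite{bm} and Voloch \cite{voloch}; closely related statements are used in \cite{lrt,sw}.

\begin{lem}\label{lem:fermat}
Let $Y\subset\C^n$ be irreducible, of dimension $r\ge1$ and degree at most $D$, and suppose that $\sum_ia_ix_i^d=0$ on $Y$. Divide the indices $i$ with $x_i\not\equiv0$ on $Y$ into classes, putting $i$ and $j$ together when $x_i/x_j$ is constant on $Y$. Then there are at least $r$ classes, and $\sum_{i\in A}a_ix_i^d=0$ on $Y$ for every class $A$.
\end{lem}

\begin{proof}
The variety $Y$ lies in a linear space whose dimension is the number of classes. This gives the first assertion. For the second it suffices to show that the $d$-th powers of coordinates from distinct classes are linearly independent on $Y$. Passing to a general linear section, which preserves the degree and the classes, we may assume that $Y$ is a curve.

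Let $f_1^d,\dots,f_q^d$ be a minimal dependent set of such powers, so that $3\le q\le n$. The map $(f_1:\dots:f_q)$ sends $Y$ to a projective curve of degree $h\le D$. On its normalization the $f_i$ are sections, without common zero, of a line bundle $\mathcal L$ of degree $h$. The canonical bundle $\mathcal K$ has degree at most $h(h-3)$.

The Wronskians of any $q-1$ of the $f_i^d$ agree up to non-zero constants, and define a non-zero section of $\mathcal L^{d(q-1)}\otimes\mathcal K^{\binom{q-1}2}$. At any given point we may omit an $f_i$ which does not vanish there. Hence this section is divisible by $(f_1\cdots f_q)^{d-q+2}$. Comparing degrees, we obtain
\[
q(d-q+2)h\le(q-1)dh+\binom{q-1}2h(h-3).
\]
Thus $d\le n^2+\frac12n^2(D-3)<\frac12n^2D$, a contradiction.
\end{proof}

Write $p(x)=p_d(x+\kappa)^d+O(x^{d-2})$. Then $\kappa$ is rational, and $\kappa\ge0$ by our normalization of $p$.

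\begin{lem}\label{lem:paucity}
There is $\delta\in(0,1)$ with the following property. For all but $O(N^{s-\delta})$ of the solutions $x\in[N]^n$ of \eqref{eq:dioph}, the indices can be split into pairs $\{i,j\}$ with
\begin{equation}\label{eq:pair}
a_i(x_i+\kappa)^d+a_j(x_j+\kappa)^d=0 .
\end{equation}
Neither $\delta$ nor the implied constant depends on $a_1,\dots,a_n$.
\end{lem}

\begin{proof}
Let $U_0\subset\C^n$ be the hypersurface \eqref{eq:dioph}. For $1\le r\le s$, let $U_r^\circ$ be the union of all irreducible subvarieties of $U_0$ of dimension at least $r$ and degree at most $D$. Let $U_r$ be its Zariski closure. Parametrizing the subvarieties by Chow varieties and applying Chevalley's theorem, we see that $U_r^\circ$ is the fiber over $(a_1,\dots,a_n)$ of a fixed constructible set. Hence $\deg U_r=O(1)$, and $U_r^\circ$ is dense in $U_r$ in the Euclidean topology. We claim that
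\begin{equation}\label{eq:sweep}
\dim U_r\le n-r .
\end{equation}

Let $r\ge1$, and let $y\in\C^n\setminus\{0\}$ represent a point at infinity of $U_r$. There are subvarieties $Y_\nu$ as above, points $x^{(\nu)}\in Y_\nu$ and non-zero numbers $t_\nu\to0$ such that $t_\nu x^{(\nu)}\to y$. Chow varieties are compact, so along a subsequence the projective closures of $t_\nu Y_\nu$ converge to a cycle of pure dimension at least $r$ and degree at most $D$. Its support contains the affine point $y$. All its affine points satisfy $\sum_ia_ix_i^d=0$, because $t_\nu^dp(x/t_\nu)\to p_dx^d$ locally uniformly.

We apply Lemma \ref{lem:fermat} to a component through $y$. It shows that $\sum_{i\in A}a_iy_i^d=0$ for $r$ disjoint non-empty sets $A$. So the cone over the points at infinity of $U_r$ has dimension at most $n-r$, which proves \eqref{eq:sweep}.

Since $(6/D)^{1/(n-1)}<1/2$, we can apply Lemma \ref{lem:cover} to $Z=U_r$ with some $\eta<1/2$. Let $0\le r<s$. The members of the covering of dimension greater than $r$ lie in $U_{r+1}$. Hence, by \eqref{eq:sweep}, the number of points of $[N]^n$ in $U_r\setminus U_{r+1}$ is
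\[
\ll\sum_{i=0}^rN^{\eta(n-r-i)+i}\ll N^{s-(1-2\eta)(s-r)}\le N^{s-(1-2\eta)} .
\]

It remains to consider $U_s$. By \eqref{eq:sweep}, it is a union of $O(1)$ irreducible varieties of dimension $s$ and degree at most $D$. By a theorem of Pila \cite{pila}, an irreducible variety of dimension $s$ and degree $\Delta$ contains $O_{n,\Delta,\ve}(N^{s-1+1/\Delta+\ve})$ points of $[N]^n$. So the non-linear components contribute $O(N^{s-1/3})$ points.

Let $\Lambda$ be a linear component. The form $\sum_ia_ix_i^d$ vanishes on the vector space parallel to $\Lambda$. For this space Lemma \ref{lem:fermat} gives at least $s$ classes, each necessarily with at least two elements. So the classes are $s$ pairs $\{i,j\}$, and $\Lambda$ is a product of lines
\[
x_j+\kappa=u(x_i+\kappa)+v,\qquad a_i+a_ju^d=0 .
\]
The pairs of variables move independently on $\Lambda$, so $a_ip(x_i)+a_jp(x_j)$ is constant on each of these lines. As a polynomial in $x_i$, it equals $a_jp_d\,d\,u^{d-1}v\,x_i^{d-1}+O(x_i^{d-2})$. Thus $v=0$, and \eqref{eq:pair} holds on $\Lambda$.
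\end{proof}

\begin{lem}\label{lem:higher}
With $\delta$ as in Lemma \ref{lem:paucity}, for all $J\in\mathbb N$ and every $h$-family $\mathcal I$ in $[N]$ we have
\[
\sum_{I\in\mathcal I}\E\,F(I,J)^{2k}\ll J^kNh^{2k-1}+J^{2k}N^{2k-\delta}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:F}, the left-hand side is the number of solutions of
\[
\sum_{i=1}^{2k}j_i\big(p(x_i)-p(y_i)\big)=0,\qquad j_i\in[J],\quad x_i\ne y_i,
\]
in which all the $x_i$ and $y_i$ lie in one interval of $\mathcal I$. We apply Lemma \ref{lem:paucity} for each choice of the $j_i$. The exceptional solutions contribute $O(J^{2k}N^{2k-\delta})$.

In the other solutions each pair consists of an $x$-variable and a $y$-variable, since $\kappa\ge0$. So there is a permutation $\pi$ of $[2k]$ such that
\[
j_i(x_i+\kappa)^d=j_{\pi(i)}(y_{\pi(i)}+\kappa)^d\qquad(1\le i\le2k).
\]
Given $\pi$ and the $j_i$, there are at most $Nh^{2k-1}$ choices for the $x_i$, and these determine the $y_i$.

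Because $x_i\ne y_i$, the permutation $\pi$ has no fixed point, so it has at most $k$ cycles. Along a cycle the ratios of the $j_i$ are $d$-th powers of rationals, so these $j_i$ have the same $d$-th-power-free part $b$. For a cycle of length $t\le2k<d$, the number of choices for them is at most $\sum_{b\le J}(J/b)^{t/d}\ll J$. Hence there are $O(J^k)$ choices for $\pi$ and $(j_1,\dots,j_{2k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in the case $k\ge2$]
Let $N=2^m$. For $J\le N^{\delta/(2k)}$, the bound in Lemma \ref{lem:higher} is $\ll J^{-k}(h/N)^{\delta/2}(JN)^{2k}$. So Lemma \ref{lem:chain} applies with $B\ll J^{-k}$. For the larger values of $J$ we use \eqref{eq:tail1} with $\ve=1/2$. Summing over $J\in\mathcal J$ gives
\begin{equation}\label{eq:tailk}
\meas\mathcal A_m(J_0)\ll J_0^{-k}+2^{-\delta m/(4k)} .
\end{equation}
If $1/k<c'<c$, then $\sum_m\meas\mathcal A_m(m^{c'})<\infty$. The Borel--Cantelli lemma and \eqref{eq:good} now finish the proof exactly as for $k=1$.
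\end{proof}

\section{Longer intervals for most $N$}\label{sec:density}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Choose $c'$ with $1/k<c'<c$. For $i\ge2$, let $\mathcal B_i$ be the set of $m\ge3$ such that $\alpha\in\mathcal A_m((\log m)^{c'})$, where $\gamma=1/i$. By \eqref{eq:tail1} or \eqref{eq:tailk},
\[
\E\sum_{m\in\mathcal B_i}\frac1m=\sum_{m\ge3}\frac{\meas\mathcal A_m((\log m)^{c'})}{m}<\infty .
\]
So for almost all $\alpha$ the series $\sum_{m\in\mathcal B_i}1/m$ converges for every $i$. Fix such an $\alpha$. Delete finitely many elements from each $\mathcal B_i$ so that this sum becomes at most $2^{-i}$, and let $\mathcal B$ be the union of what remains. Then $\sum_{m\in\mathcal B}1/m<\infty$, so $\mathcal B$ has density zero. Hence the set $\mathcal N$ of integers in $\bigcup_{m\notin\mathcal B}(2^{m-1},2^m]$ has logarithmic density one.

Fix $i$, and let $N\in\mathcal N$ be large, with $2^{m-1}<N\le2^m$. Then $m\notin\mathcal B_i$ and $(\log\log N)^{-c}\le i^{-1}(\log m)^{-c'}$. So \eqref{eq:good} holds with $\gamma=1/i$ for all $S\le(\log\log N)^{-c}$. Since $i$ is arbitrary, the proposition follows.
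\end{proof}

\end{document}
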